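# Integer Programming with Polynomial Divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integer programs with constraints $\gcd(P,Q_1,\dots,Q_m)\mid g$, where $g$ is linear, the $Q_i$ are arbitrary polynomials, and $P$ is a polynomial with non-negative coefficients evaluated at positive linear terms. With linear divisors this is the Diophantine problem for addition and divisibility, which Bel'tyukov and Lipshitz proved decidable in the 1970s. We determine exactly for which $P$ decidability survives. If a linear substitution gives $P$ a factor of the shape of $y+x^2$, then multiplication is definable. In every other case, feasible instances have solutions of exponential bit length, and feasibility is NEXP-complete. This covers $xy\mid z$, $xy+1\mid z$, $x^2+y^2\mid z$, and $P(x)\mid y$ for every univariate $P$. When all dividends are constant, solutions of polynomial bit length exist for every $P$. We also classify all families of constraints "a GCD of monomials divides a monomial" as NP-complete, NEXP-complete or undecidable. The main tool is a local-to-global property for polynomial divisors, in which valuations take the place of Lipshitz's divisibility modules.

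## 1 Background and overview of main results

Feasibility of linear inequalities over the integers is in NP, whereas solvability of polynomial equations is undecidable [16]. A classical theory between the two is the existential theory of $\mathcal L_{\rm div}=(\mathbb Z,0,1,+,\le,\mid)$, shown to be decidable by Bel'tyukov [4] and Lipshitz [13]. Its complexity is now understood. Lechner, Ouaknine and Worrell [12] proved that satisfiable formulae have solutions of exponential bit length, and Barros, Cadilhac and Pérez [3] recently proved NEXP-hardness. Défossez, Haase, Mansutti and Pérez [9] showed that the complexity drops to NP when one only compares GCDs of two linear polynomials with constants. Carroll and Elder [7] extended this to GCDs of more than two linear polynomials.

All of these results require linear terms. Divisibility by polynomials is known to be decidable when every divisor depends on a single distinguished variable [15] (see also [6]), and some polynomial predicates can be handled in one variable [2]. In this paper, the divisors are polynomials in any number of variables.

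Let $\mathbb N=\{0,1,2,\dots\}$, and let $\mathcal P$ be a set of non-constant multivariate polynomials with coefficients in $\mathbb N$. An instance of $\mathrm{IP}(\mathcal P)$ asks for $\mathbf x\in\mathbb Z^d$ satisfying linear inequalities $A\mathbf x\le\mathbf b$ and finitely many constraints

$$\gcd\big(P(\mathbf f(\mathbf x)),\,Q_1(\mathbf x),\dots,Q_m(\mathbf x)\big)\ \big|\ g(\mathbf x).\tag{1}$$

Here $P\in\mathcal P$, $m\ge0$, the $Q_i\in\mathbb Z[\mathbf x]$ are arbitrary, and $g$ and the entries of $\mathbf f$ are linear polynomials with integer coefficients. The constraint also requires $g$ and the entries of $\mathbf f$ to take positive values. Coefficients are written in binary and exponents in unary. Some restriction on the first divisor is unavoidable, since $Q^2+1\mid 1$ expresses $Q=0$.

A *positive form* is a linear polynomial with coefficients in $\mathbb N$ and constant at least $1$. A polynomial is *parabolic* if it equals $c\,y+R(\mathbf z)$, where $c\neq0$, $\deg R\ge2$, and the variable $y$ is not among $\mathbf z$. We call $P$ *tame* if $P(\mathbf f)$ has no parabolic factor for any tuple $\mathbf f$ of positive forms. A relation is *definable* if it is a projection of the solution set of an instance. Our main result is that parabolic factors are the only source of undecidability.

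**Theorem 1.** *Let $\mathcal P$ be finite and non-empty.*

1. *If every $P\in\mathcal P$ is tame, then every feasible instance of $\mathrm{IP}(\mathcal P)$ of size $s$ has a solution of bit length $2^{\mathrm{poly}(s)}$, and feasibility is NEXP-complete. The bound does not depend on $\mathcal P$.*
2. *Otherwise, multiplication on $\mathbb N$ is definable and feasibility is undecidable.*

Tameness can often be read off the monomials. For a set $S$ of variables, let $\deg_S$ denote the total degree in those variables.

**Proposition 1.** *Suppose that for all sets of variables $S\subseteq T$, some monomial of $P$ maximizes both $\deg_S$ and $\deg_T$. Then $P$ is tame.*

This applies to univariate polynomials, monomials plus constants, elementary symmetric polynomials, and polynomials of degree $\delta$ that contain the $\delta$-th power of each of their variables. Products of tame polynomials are tame by definition. A univariate $P$ with coefficients of both signs is covered by a case distinction, because $P(T+X)$ and $P(-T-X)$ each have coefficients of one sign for large $T$.

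The extension of $\mathcal L_{\rm div}$ is proper: already $x^2\mid y$ has no existential definition in $\mathcal L_{\rm div}$ (Corollary 2). Decidability also persists when arbitrary polynomial *non*-divisibilities are added (Corollary 1).

For constant dividends, tameness is not needed and solutions are much smaller. The next theorem extends the small witness properties of [9, 7] for $=$ and $\le$ to polynomial arguments.

**Theorem 2.** *Consider linear inequalities together with constraints $\gcd(P(\mathbf f),Q_1,\dots,Q_m)\sim c$. Here $P\ne0$ is any polynomial over $\mathbb N$, $\mathbf f$ and the $Q_i$ are as in (1), $c\ge1$, and $\sim$ is $=$, $\le$ or $\mid$. Every feasible instance has a solution of polynomial bit length. Hence feasibility is NP-complete.*

Finally, we allow products in the dividend. A *pattern* is an expression $\gcd(M_1,\dots,M_m)\mid M$, where the $M_i\neq1$ are monic monomials and $M$ is a monic monomial in other variables. We attach two numbers to it:

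- $a$ is the least positive value of $\min_i\deg_S M_i$ over all sets $S$ of variables;
- $b$ is $\deg M$ if $M$ has at most one variable, and $\infty$ otherwise.

For a set $\Gamma$ of patterns, an instance of $\mathrm{IP}(\Gamma)$ consists of linear inequalities and of patterns from $\Gamma$ whose variables are replaced by linear polynomials. These are again required to take positive values.

**Theorem 3.** *Let $\Gamma$ be a finite set of patterns. Feasibility for $\mathrm{IP}(\Gamma)$ is*

1. *NP-complete, if $b=0$ for every pattern;*
2. *undecidable, if $b>a$ for some pattern;*
3. *NEXP-complete otherwise.*

For example, $x^3\mid y^2$ and $\gcd(xy,z^2)\mid w$ give NEXP-complete problems, while $x^2\mid y^3$ and $x^{100}\mid yz$ give undecidable ones.

### 1.1 The upper bounds at a glance

Lipshitz's procedure brings a formula into *increasing form* and then glues $p$-adic solutions into an integer solution. We keep this plan. His notion of increasing form, however, is defined through modules of linear polynomials and does not record multiplicities. With polynomial divisors, a prime dividing one value may be forced to divide another value to a high power. We therefore work with valuations.

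**Systems.** A *system* $\Phi(x_1,\dots,x_d)$ is a conjunction, interpreted over $\mathbb N^d$, of constraints $\gcd(P_1,\dots,P_m)\mid g^b$ such that:

- the *dividend* $g$ is a positive form and $b\ge1$;
- the *divisors* $P_i\in\mathbb Z[\mathbf x]$ are non-zero, and $P_1=P(\mathbf f)$ for a polynomial $P$ over $\mathbb N$ and positive forms $\mathbf f$;
- at every common complex zero of $P_1,\dots,P_m$, each $P_i$ vanishes to order at least $b$.

The last requirement, the *multiplicity condition*, is automatic for $b=1$. The system is *tame* if all its polynomials $P$ are. A *specialization* of $\Phi$ is obtained by a substitution $\mathbf x=\mathbf u+E\boldsymbol\lambda$ with $\mathbf u$ and $E$ over $\mathbb N$, deleting the divisors that become zero. It is again a system, and it is tame if $\Phi$ is.

Throughout, $n\ge2$ bounds the number of variables, the total number of divisors and dividends, their degrees, and the exponents $b$. Moreover, $\ell\ge1$ bounds the bit length of the coefficients. An integer, vector, matrix or polynomial is *small* if its entries or coefficients have bit length at most $2^{\mathrm{poly}(n)}\ell$ and its degree, if any, is at most $2^{\mathrm{poly}(n)}$.

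Let $v_p$ be the $p$-adic valuation. A *local solution at $p$* is a point $\mathbf a\in\mathbb Z_p^d$ at which, for every constraint, $\min_i v_p(P_i(\mathbf a))$ is finite and at most $b\,v_p(g(\mathbf a))$. Local solutions form an open set. A point of $\mathbb N^d$ is a solution if and only if it is a local solution at every prime.

**Weightings and increasing form.** Let $R_\Phi$ be the product of the first divisors of all constraints. It is positive on $\mathbb N^d$. A *factor* of $\Phi$ is a non-constant, primitive, irreducible factor $\pi\in\mathbb Z[\mathbf x]$ of $R_\Phi$. Its *level* is the largest $k$ such that $x_k$ occurs in $\pi$.

Let $V_k$ be the $\mathbb Q$-span of $1,x_1,\dots,x_k$. A *chart* at level $k$ is a tuple $\mathbf y=(y_1,\dots,y_{d-k})$ of dividends and variables that forms a basis of $V_d/V_k$. Given a factor $\pi$ of level $k$ and a chart, every non-zero $P\in\mathbb Q[\mathbf x]$ has an expansion, unique up to signs,

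$$P=\sum_\alpha\gamma_\alpha\,\pi^{\nu_\alpha}P_\alpha\,\mathbf y^\alpha ,\tag{2}$$

where $\gamma_\alpha\in\mathbb Q\setminus\{0\}$ and $P_\alpha\in\mathbb Z[x_1,\dots,x_k]$ is primitive and not divisible by $\pi$. We call the pairs $(\nu_\alpha,\alpha)$ the *exponents* of $P$. For a vector $\mathbf w\ge0$, put

$$\omega(P)=\min_\alpha\,(\nu_\alpha+\alpha\cdot\mathbf w).$$

**Definition.** A *weighting* for $\pi$ is a chart together with $\mathbf w\in\mathbb N^{d-k}$ such that $\min_i\omega(P_i)\le b\,\omega(g)$ for every constraint. A system is *increasing* if each of its factors has a weighting.

A weighting prescribes how to choose the later variables modulo powers of a prime dividing the value of $\pi$. Consider $x^2+1\mid y+1\ \wedge\ (y+1)^2\mid z+1$. The factor $x^2+1$ has the weighting with chart $(y+1,z+1)$ and weights $(1,2)$. Adding the constraint $x^2+1\mid x+y+1$ leaves it without a weighting, and the enlarged system implies $x^2+1\mid x$.

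The upper bounds rest on the following two results, proved in Sections 2 and 3.

**Theorem 4.** *Let $\Phi$ be an increasing system with a local solution at every prime. Then $\Phi$ has a small solution. Moreover, given a finite set $S$ of primes and a non-empty open set $U_p$ of local solutions for each $p\in S$, some solution of $\Phi$ lies in every $U_p$.*

**Proposition 2.** *Let $\mathbf a$ be a solution of a tame system $\Phi$. Then $\mathbf a\in\mathbf u+E\,\mathbb N^{d'}$ for some $d'\le d$ and some small $\mathbf u,E$ over $\mathbb N$ such that $\Phi(\mathbf u+E\boldsymbol\lambda)$ is increasing.*

Theorem 2 is proved in Section 4, and all lower bounds in Section 5.

### 1.2 Conclusion and future work

The Bel'tyukov–Lipshitz theorem does not depend on the linearity of the divisors, and tame divisors can be added at no cost in complexity. Three questions remain open here.

- We give no algorithm for recognizing tame polynomials beyond the sufficient condition of Proposition 1.
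- Theorem 1(2) uses a second divisor $Q_1$ to isolate the parabolic factor. We do not classify the non-tame $P$ when $m=0$ is imposed in (1).
- Our treatment of non-divisibilities gives no complexity bound.

## 2 A local-to-global property for polynomial divisors

We use two known results. Write $\|F\|$ for the largest absolute value of a coefficient of $F$.

**Fact A** (von zur Gathen and Sieveking [10]; see [12, Theorem 3] and [17, Theorem 17.1]). *For integer data, the set $\{\mathbf x\in\mathbb Z^d: A\mathbf x=\mathbf b,\ C\mathbf x\le\mathbf c\}$ is a finite union of sets $\mathbf u+E\,\mathbb N^{d-\operatorname{rank}A}$. The entries of $\mathbf u$ and $E$ have bit length at most $\mathrm{poly}(d)$ times the largest bit length in the data. If the set is non-empty, it contains a point whose entries are bounded by $d+1$ times the largest absolute value of a subdeterminant of the augmented constraint matrix.*

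**Fact B** (Gelfond; see [5, Lemma 1.6.11]). *Complex polynomials $F,G$ satisfy $\|F\|\,\|G\|\le2^{\delta}\|FG\|$, where $\delta$ is the sum of the partial degrees of $FG$.*

By Fact B, factors of small integer polynomials in at most $n$ variables are small. By Gauss's lemma, $\gamma_\alpha$ in (2) is the content of the coefficient of $\mathbf y^\alpha$. For a divisor or dividend, Cramer's rule then shows that the numerator and denominator of $\gamma_\alpha$ are small. There are at most $4^n$ charts at each level, up to order, and at most $4^n$ terms in each such expansion.

### 2.1 Bounds on local solutions

The first lemma bounds the precision needed at a prime. Its proof is in Appendix A.

**Lemma 1.** *For every system $\Phi$ there is a small integer $D_\Phi\ge1$ with the following property. If $\Phi$ has a local solution at $p$, then an entire residue class of $\mathbb Z_p^d$ modulo $p^{N}$ consists of local solutions, for some $N\le2^{\mathrm{poly}(n)}(1+v_p(D_\Phi))$.*

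The second lemma shows that only finitely many primes restrict the choice of each variable.

**Lemma 2.** *Let $\Phi$ be increasing and $1\le k\le d$. There is a small non-zero $\Delta_k\in\mathbb Z[x_1,\dots,x_{k-1}]$ such that every $\mathbf a\in\mathbb N^k$ extends to a local solution at every prime $p\nmid\Delta_k(a_1,\dots,a_{k-1})$.*

*Proof.* Suppose that non-zero $F_1,\dots,F_m\in\mathbb Z[x_1,\dots,x_k]$ have no common factor involving $x_k$. Then their ideal contains a non-zero element of $\mathbb Z[x_1,\dots,x_{k-1}]$, which we call an *eliminant*. If $x_k$ does not occur in $F_1$, take $F_1$. Otherwise take the resultant in $x_k$ of $F_1$ and $\sum_{i\ge2}t^iF_i$. It is non-zero for some $t\le m\deg F_1$ in $\mathbb N$, because each irreducible factor of $F_1$ involving $x_k$ excludes at most $m$ values of $t$. All eliminants used below are therefore small.

Write $R_\Phi=R'R''$, where $R'$ collects the factors of level $k$ with their multiplicities. Fix a weighting for each factor of level $k$. Let $\Delta_k$ be the product of the following:

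- the number $(n^2)!$;
- an eliminant of the coefficients of $R''$, viewed as a polynomial in $x_{k+1},\dots,x_d$;
- for each factor $\pi$ of level $k$, the determinant of its chart with respect to $x_{k+1},\dots,x_d$;
- for each such $\pi$ and each term of (2) for a divisor or dividend, the numerator and denominator of $\gamma_\alpha$ and an eliminant of $\pi$ and $P_\alpha$.

Let $p\nmid\Delta_k(a_1,\dots,a_{k-1})$. In particular, $p>n^2$.

**Case $p\nmid R'(\mathbf a)$.** The polynomial $R_\Phi(\mathbf a,x_{k+1},\dots,x_d)$ is non-zero modulo $p$ and has degree at most $n^2$. Hence it is non-zero modulo $p$ at some point. There every first divisor is a $p$-adic unit, so this point is a local solution.

**Case $p\mid\pi(\mathbf a)$ for a factor $\pi$ of level $k$.** Let $e=v_p(\pi(\mathbf a))$, which is finite since $R_\Phi$ has no zero in $\mathbb N^d$. All $\gamma_\alpha$ and $P_\alpha(\mathbf a)$ are $p$-adic units. For $\mathbf r\in\mathbb Z^{d-k}$, the equations $y_j=p^{ew_j}r_j$ determine an extension of $\mathbf a$ in $\mathbb Z_p^d$.

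By (2), each divisor or dividend $P$ takes there the value $p^{e\omega(P)}\tilde P(\mathbf r)$, where $\tilde P\in\mathbb Z_p[\mathbf r]$ is non-zero modulo $p$. The product of all $\tilde P$ has degree at most $n^2$, so some $\mathbf r$ makes them all units. Then $v_p(P)=e\,\omega(P)$ for every $P$. By the definition of a weighting, the extension is a local solution. ∎

### 2.2 Proof of Theorem 4

We fix one variable at a time, as in [13] and in the fibration method for strong approximation (see, e.g., [8]). For $p\notin S$, let $U_p$ be the set of all local solutions at $p$. Put $H=\Delta_1\cdots\Delta_d$. We choose $a_1,a_2,\ldots\in\mathbb N$ maintaining:

- **IH1:** for every prime $p$, the tuple $(a_1,\dots,a_k)$ extends to a point of $U_p$;
- **IH2:** $H(a_1,\dots,a_k,x_{k+1},\dots,x_d)$ is not the zero polynomial.

Both hold for $k=0$. Suppose they hold for $k-1$. By IH2, the integer $\Delta=\Delta_k(a_1,\dots,a_{k-1})$ is non-zero. By Lemma 2, a prime outside $S$ that does not divide $\Delta$ puts no condition on $a_k$.

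For each of the finitely many other primes, IH1 and the openness of $U_p$ give a residue class modulo a power of $p$ in which every $a_k$ preserves IH1. The Chinese remainder theorem merges these into one class modulo some $K$. At most $\deg H$ values violate IH2, so we can choose $a_k\le K(\deg H+1)$. At $k=d$, we have a solution lying in every $U_p$.

For the size bound, take $S=\emptyset$, and let $B\ge\ell$ bound the bit length of $a_1,\dots,a_{k-1}$. Obtain the residue classes from Lemma 1 applied to $\Phi'=\Phi(a_1,\dots,a_{k-1},x_k,\dots,x_d)$. Then $K\le|\Delta D_{\Phi'}|^{2^{\mathrm{poly}(n)}}$, so $a_k$ has bit length at most $2^{\mathrm{poly}(n)}B$. There are at most $n$ steps, so the solution is small. ∎

## 3 Tame systems have exponential size solutions

### 3.1 Factors without a weighting

The key step is to show that the absence of a weighting forces a divisibility in the variables $x_1,\dots,x_k$ alone.

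**Lemma 3.** *Let $\pi$ be a factor of $\Phi$, of level $k$, that has no weighting. Then there is a small $L\in V_k\setminus\mathbb Q\pi$ with integer coefficients such that $\pi(\mathbf a)\mid L(\mathbf a)$ for every solution $\mathbf a$.*

*Proof.* Let $D$ be the product of the absolute values of the numerators and denominators of all $\gamma_\alpha$ in (2), over all divisors, all dividends and all charts at level $k$. This integer is small.

Consider an ideal $I=(\pi,y_1,\dots,y_r)$ of $\mathbb Q[\mathbf x]$, where $y_1,\dots,y_r$ are the first entries of a chart. Put $|\alpha|_r=\alpha_1+\dots+\alpha_r$. Then

$$P\in I^j\iff \nu+|\alpha|_r\ge j\ \text{ for every exponent }(\nu,\alpha)\text{ of }P.\tag{3}$$

Call a constraint *active* for $I$ if all its divisors lie in $I$.

**Claim.** *The divisors of an active constraint lie in $I^b$.*

Let $(\nu,\alpha)$ be an exponent of such a divisor, with $|\alpha|_r<b$. By the multiplicity condition, the divisor vanishes to order at least $b$ on the complex zero set of $I$. Work in the coordinates $x_1,\dots,x_k,\mathbf y$. Differentiate $\alpha_j$ times in $y_j$ for each $j\le r$, set $y_1=\dots=y_r=0$, and compare coefficients in the remaining $y_j$. This shows that $\pi^\nu P_\alpha$ vanishes to order at least $b-|\alpha|_r$ at every complex zero of $\pi$.

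Since $\pi$ is irreducible and does not divide $P_\alpha\cdot\partial\pi/\partial x_k$, this product is non-zero at some zero of $\pi$. There the order is exactly $\nu$. The claim follows from (3).

**Step I: collecting implied divisibilities.** We construct dividends $g_1,\dots,g_r$, linearly independent modulo $V_k$, such that $\pi(\mathbf a)\mid D^jg_j(\mathbf a)$ for every solution $\mathbf a$. Start with $r=0$. Given $g_1,\dots,g_r$, extend them to a chart and let $I=(\pi,g_1,\dots,g_r)$.

Consider an active constraint, a solution $\mathbf a$ and a prime $p$. Put $e=v_p(\pi(\mathbf a))$ and $\kappa=v_p(D)$. If $e\ge r\kappa$, the claim and (2) give

$$b\,v_p(g(\mathbf a))\ \ge\ \min_iv_p(P_i(\mathbf a))\ \ge\ b(e-r\kappa)-\kappa .$$

Hence $v_p(g(\mathbf a))\ge e-(r+1)\kappa$, which also holds trivially if $e<r\kappa$. Thus $\pi(\mathbf a)\mid D^{r+1}g(\mathbf a)$.

If $g$ is independent of $g_1,\dots,g_r$ modulo $V_k$, append it to the list. Otherwise its expansion is $g=g_0+\sum_{j\le r}\gamma_jg_j$ with $g_0\in V_k$, and $\pi(\mathbf a)$ divides $D^{r+2}g_0(\mathbf a)$. If $g_0\notin\mathbb Q\pi$, then $L=D^{r+2}g_0$ proves the lemma. If $g_0\in\mathbb Q\pi$, then $g\in I$.

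The list can grow at most $d-k$ times. We may therefore assume that *every constraint active for the final ideal $I$ has its dividend in $I$*.

**Step II: linear inequalities between valuations.** Fix a solution $\mathbf a$ and a prime $p$, with $e$ and $\kappa$ as above. We show that $e\le n^{3n}\kappa$. The constant $L=D^{n^{3n}}$ then proves the lemma.

Choose dividends $y_1,\dots,y_r\in I$, independent modulo $V_k$, that maximize $\sum_jv_p(y_j(\mathbf a))$, and extend them to a chart. Then $I=(\pi,y_1,\dots,y_r)$. Put $u_j=v_p(y_j(\mathbf a))$ for $j\le r$ and $u_j=0$ for $j>r$.

The dividend of an active constraint has the form $g=\gamma_0\pi+\sum_{j\le r}\gamma_jy_j$, where $\gamma_0=0$ unless $\pi$ is linear. If $j\ge1$ and $\gamma_j\ne0$, then $g$ could replace $y_j$, so $v_p(g(\mathbf a))\le u_j$. If $\gamma_0\neq0$, solving for $\gamma_0\pi$ now gives $v_p(g(\mathbf a))\le e+2\kappa$.

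On the other hand, some divisor $P_i$ has an exponent $(\nu,\alpha)$ with

$$\nu e+\alpha\cdot\mathbf u-\kappa\le v_p(P_i(\mathbf a))\le b\,v_p(g(\mathbf a)).$$

Together these yield

$$\nu e+\alpha\cdot\mathbf u\ \le\ b\,(\nu'e+\alpha'\cdot\mathbf u)+3n\kappa\qquad\text{for every exponent }(\nu',\alpha')\text{ of }g.\tag{4}$$

Fix one such $(\nu,\alpha)$ for each active constraint. The inequalities (4), together with $e,u_1,\dots,u_r\ge0$, define a polyhedron in at most $n$ real unknowns, whose coefficients are integers in $[-n,n]$. If the coordinate $e$ is bounded on it, then its maximum is attained at a vertex. Cramer's rule then gives $e\le n!\,n^{n-1}\cdot3n\kappa\le n^{3n}\kappa$, as required.

**Step III: an unbounded polyhedron gives a weighting.** Otherwise the polyhedron has a rational recession direction $(1,w_1,\dots,w_r)\ge0$. Put $w_j=0$ for $j>r$. For all pairs of exponents in (4),

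$$\nu+\alpha\cdot\mathbf w\le b\,(\nu'+\alpha'\cdot\mathbf w).\tag{5}$$

So $\min_i\omega(P_i)\le b\,\omega(g)$ for every active constraint. It remains to make the weights integral.

We have $\omega\ge0$, $\omega(\pi)=1$, $\omega(FG)\ge\omega(F)+\omega(G)$ and $\omega(F+G)\ge\min(\omega(F),\omega(G))$. The constraint that supplied $g_j$ in Step I is active for $I$, and its divisors lie in $(\pi,g_1,\dots,g_{j-1})^b$. By induction, $\omega(g_j)\ge1$ for all $j$. Hence $\omega\ge1$ on $I$, and $w_j\ge1$ for $j\le r$.

Let $B$ be a common denominator of the $w_j$. Put $w'_j=1+B(w_j-1)\in\mathbb N$ for $j\le r$, and $w'_j=0$ for $j>r$. Then

$$\nu+\alpha\cdot\mathbf w'=B(\nu+\alpha\cdot\mathbf w)-(B-1)(\nu+|\alpha|_r).$$

In (5) we have $\nu+|\alpha|_r\ge b$ by the claim, and $\nu'+|\alpha'|_r=1$. So (5) also holds for $\mathbf w'$. A constraint that is not active has a divisor outside $I$, and this divisor has weight $0$ by (3). Thus $\mathbf w'$ is a weighting for $\pi$, a contradiction. ∎

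### 3.2 Translation into increasing systems

A factor of a polynomial over $\mathbb N$ may have negative coefficients, but its terms cannot cancel much. Put $C=2^{n^2+2n}$.

**Lemma 4.** *If $\pi$ is a factor of $\Phi$ and $\mathbf a\in\mathbb N^d$, then $\mathbf a^\beta\le C\,|\pi(\mathbf a)|$ for every monomial $\mathbf x^\beta$ of $\pi$.*

*Proof.* Write a first divisor as $F=\pi G$. For a polynomial $P$, let $\hat P(\mathbf t)=P(a_1t_1,\dots,a_dt_d)$. Since $F$ has non-negative coefficients, Fact B gives

$$\|\hat\pi\|\,\|\hat G\|\le2^{n^2}F(\mathbf a)=2^{n^2}|\pi(\mathbf a)|\,|G(\mathbf a)|\le C\,|\pi(\mathbf a)|\,\|\hat G\|.$$

Here $\hat G\ne0$ because $F(\mathbf a)>0$, and $\mathbf a^\beta\le\|\hat\pi\|$. ∎

*Proof of Proposition 2.* Permute the variables so that $a_1\le\dots\le a_d$. If the system is now increasing, we are done. Otherwise take $\pi$, $k$ and $L$ as in Lemma 3. Let $\Lambda$ be the sum of the absolute values of the coefficients of $L$, so that $|L(\mathbf a)|\le\Lambda\max(1,a_k)$. We find a small non-zero linear polynomial $L'$ that vanishes at $\mathbf a$.

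- **Case $\pi$ is linear.** By Lemma 4, the integer $q=L(\mathbf a)/\pi(\mathbf a)$ satisfies $|q|\le C\Lambda$. Take $L'=L-q\pi$.
- **Case $\pi$ is not linear.** By tameness $\pi$ is not parabolic, so $x_k$ occurs in a monomial of $\pi$ of degree at least $2$. If $a_1\le C\Lambda$, take $L'=x_1-a_1$. Otherwise Lemma 4 gives $|\pi(\mathbf a)|\ge a_1a_k/C>|L(\mathbf a)|$. Then $L(\mathbf a)=0$, and we take $L'=L$.

Apply Fact A to $\{\mathbf x\ge0,\ L'(\mathbf x)=0\}$. It gives small $\mathbf u,E$ with $\mathbf a\in\mathbf u+E\,\mathbb N^{d-1}\subseteq\mathbb N^d$, and the inclusion forces $\mathbf u,E\ge0$. Repeat the argument with $\Phi(\mathbf u+E\boldsymbol\lambda)$ and a preimage of $\mathbf a$. Each round keeps $n$, removes a variable and multiplies $\ell$ by at most $2^{\mathrm{poly}(n)}$. A system without variables is increasing, so there are at most $n$ rounds. ∎

### 3.3 The NEXP upper bounds in Theorems 1 and 3

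*Proof of Proposition 1.* Suppose $P(\mathbf f)=(cy+R(\mathbf z))\cdot G$ with $c\neq0$ and $\deg R\ge2$. Give $y$ the weight $t\ge1$ and all other variables the weight $1$. Let $T$ consist of the variables of $P$ that are replaced by non-constant forms, and $S\subseteq T$ of those replaced by forms containing $y$.

No cancellation occurs in $P(\mathbf f)$. Its weighted degree is therefore the maximum of $\deg_TM+(t-1)\deg_SM$ over the monomials $M$ of $P$. By hypothesis this is an affine function of $t\in[1,\infty)$. It also equals $\max(t,\deg R)$ plus the weighted degree of $G$. These two summands are convex and the first is not affine, a contradiction. ∎

Now take a feasible instance of $\mathrm{IP}(\mathcal P)$ with $\mathcal P$ tame. Add the positivity requirements to its inequalities and apply Fact A. Some solution lies in a set $\mathbf u+E\,\mathbb N^d$, with entries of polynomial bit length, on which all the inequalities hold. A linear polynomial that is positive on this set becomes a positive form after substitution. We thus obtain a satisfiable tame system with $n$ and $\ell$ polynomial in the input size.

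By Proposition 2, this system has a small specialization that is satisfiable and increasing. Any solution of the latter is a local solution at every prime, so Theorem 4 gives a solution of exponential bit length. Guessing and checking it places the problem in NEXP.

The same argument applies to $\mathrm{IP}(\Gamma)$ when $b\le a$ for all patterns. We read a pattern with $b=0$ as having dividend $1$ and exponent $1$. Monomials are tame, so it remains to check the multiplicity condition. At a common zero of the $M_i(\mathbf f)$, let $S$ be the set of variables whose forms vanish there. Then $\min_i\deg_SM_i$ is positive, so every $M_i(\mathbf f)$ vanishes to order at least $a\ge b$. ∎

### 3.4 Negation and definability

**Corollary 1.** *Feasibility for tame $\mathcal P$ remains decidable if constraints $\gcd(Q_1,\dots,Q_m)\nmid Q$ with arbitrary integer polynomials are added.*

*Proof.* By Proposition 2, it suffices to treat a computable finite list of increasing systems. Whether a system is increasing can be decided by factoring $R_\Phi$ and solving finitely many integer linear programs.

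With the convention that every integer divides $0$, a non-divisibility holds if and only if $v_p(Q)<\min_iv_p(Q_i)$ for some prime $p$. This is an open condition. By Theorem 4, the enlarged system is satisfiable if and only if:

- local solutions exist at all primes, and
- the non-divisibilities can be split into groups, assigned to distinct primes, so that each group is witnessed by one local solution at its prime.

Ax [1] proved that the set of sentences true in every valued field $\mathbb Q_p$ is decidable. This decides the first condition. It also decides whether a group can be witnessed at a prime outside a given finite set. If there are $j$ groups, we can therefore compute $j$ suitable primes for each group, or all of them if there are fewer. This decides the second condition. ∎

**Corollary 2.** *The relation $x^2\mid y$ on positive integers is not existentially definable in $\mathcal L_{\rm div}$.*

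*Proof.* Suppose it is. Eliminate non-divisibilities from the definition using remainders, split according to signs, and add the redundant constraint $x\mid y$. By Proposition 2, the relation is a finite union of sets $\{(f(\mathbf a),g(\mathbf a)):\mathbf a\text{ solves }\Psi\}$. Here each $\Psi$ is an increasing system of linear divisibilities that includes $f\mid g$. For some satisfiable $\Psi$, the form $f$ is non-constant. Let $\pi$ be its primitive part, of level $k$.

Take a weighting for $\pi$ and replace each $w_j$ by $\min(w_j,1)$. On linear polynomials this replaces $\omega$ by $\min(\omega,1)$. So we still have a weighting, now with $\omega(g)\le1=\omega(f)$.

Use this weighting in Lemma 2. Choose $a_1,\dots,a_{k-1}$ with $\Delta_k\ne0$, then a large prime $p$, and then $a_k$ with $p\mid\pi(\mathbf a)$. The second case in the proof of Lemma 2 gives a local solution with $v_p(g)<2v_p(f)$. By Theorem 4, some solution of $\Psi$ satisfies this inequality too, a contradiction. ∎

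## 4 Constant dividends give polynomial size solutions

For Theorem 2, we replace the Chinese remainder theorem in Section 2.2 by the following result.

**Fact C** (Défossez, Haase, Mansutti and Pérez [9, Theorem 3]). *Let $K,h\ge1$, and let $\mathcal Q$ be a non-empty finite set of primes larger than $h$ that do not divide $K$. Prescribe a residue modulo $K$, and forbid at most $h$ residues modulo each prime in $\mathcal Q$. Then every interval $[t,t+KF]$ with $t\in\mathbb Z$ contains an admissible integer, where*
$$F=\big((h+1)|\mathcal Q|\big)^{4(h+1)^2(3+\ln\ln(|\mathcal Q|+1))}.$$

*Proof of Theorem 2.* Fix a solution. Replace each constraint by $\gcd(\dots)\mid c$, where $c$ is now the value of the GCD at that solution. This value is at most the original constant. As in Section 3.3, we obtain a system with a solution $\mathbf a^*$. Let $K$ be the square of $(n^2)!\prod c$, where the product ranges over all constraints. It suffices to find a solution $\mathbf a\equiv\mathbf a^*\pmod K$ of polynomial bit length, since it has the same GCD values.

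**Step I: removing common factors.** Suppose the divisors of a constraint share a factor $\pi$. Then $\pi(\mathbf a^*)\mid c$, so Lemma 4 gives a variable with $a^*_j\le Cc$. Substitute this value and repeat. The bound $Cc$ does not depend on the current coefficients, so $\ell$ remains polynomial. In the end, no factor divides all divisors of a constraint. Then $\mathbf w=0$ is a weighting for every factor, and Lemma 2 applies.

**Step II: choosing the values.** We follow Section 2.2, always taking $a_k\equiv a_k^*\pmod K$. This settles the primes dividing $K$, since $v_p(K)>v_p(c)$ for them.

For $p\nmid K$, a tuple extends to a local solution exactly when each constraint has a divisor that remains a non-zero polynomial modulo $p$ after substituting the tuple. Indeed, a product of such divisors has degree at most $n^2<p$. Consequently, if $(a_1,\dots,a_{k-1})$ extends, then at most $n^2$ residues of $a_k$ modulo $p$ must be avoided.

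By Lemma 2, this is necessary only for the set $\mathcal Q$ of primes $p\nmid K$ dividing $\Delta_k(a_1,\dots,a_{k-1})$. If $B\ge2$ bounds the bit length of the earlier values, then $|\mathcal Q|\le2^{\mathrm{poly}(n)}(\ell+B)$.

Apply Fact C with $h=n^2$ to $\deg H+1$ consecutive disjoint intervals, so that IH2 can also be kept. (If $\mathcal Q$ is empty, take $F=1$.) We obtain $a_k$ of bit length at most $q\log_2^2B$, where $q\ge256$ is polynomial in the input size. Since $q\log_2^2(q^2)\le q^2$, the bound $B=q^2$ holds throughout.

NP-hardness is inherited from integer programming. ∎

Theorem 3(1) is a special case.

## 5 Lower bounds

Multiplication on $\mathbb N$ is definable from squaring. By [16], undecidability follows as soon as squaring on $\mathbb N$ is definable.

### 5.1 Parabolic factors: proof of Theorem 1(2)

Let $\pi=cy+R(\mathbf z)$ be a primitive parabolic factor of $P(\mathbf f)$. It has no zero on the non-negative real orthant, so we may assume it is positive there. Then $c>0$ and $R>0$ on that orthant. Since $\gcd(P(\mathbf f),\pi)=\pi$, constraints $\pi\mid g$ are available. For $\mathbf z\ge0$,

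$$w=R(\mathbf z)\iff\exists y:\ 0\le w<y\ \wedge\ \pi(y,\mathbf z)\mid cy+w,$$

because $0<cy+w<2\pi(y,\mathbf z)$.

Choose $\mathbf e$ over $\mathbb N$ such that $R(t\mathbf e)$ has degree $\delta\ge2$ in $t$. Its $(\delta-2)$-th finite difference is a definable quadratic function of $t\in\mathbb N$. Hence $t^2$ is definable. ∎

### 5.2 Patterns with $b>a$: proof of Theorem 3(2)

Substituting $x$ or $1$ for each variable on the left of a pattern turns the GCD into $x^a$. If the right side has a variable, setting its other variables to $1$ gives a relation $x^a\mid y^\beta$ with $\beta\ge1$.

Kosovskii [11] and Lipshitz [14] observed that ordinary divisibility defines multiplication once the product is bounded. The following version works for every such relation. Put $s=\lceil a/\beta\rceil$.

**Lemma 5.** *For every $N\ge1$, the relation $x^a\mid y^\beta$ defines a relation $\mathrm{Sq}(x,z,B)$ such that, for all sufficiently large $x$:*

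1. *if $B\ge(x+1)^{s+1}$, then $\mathrm{Sq}(x,x^2,B)$ holds;*
2. *if $B\le x^N$ and $\mathrm{Sq}(x,z,B)$ holds, then $z=x^2$.*

*Proof.* Let $K=\beta(N+s+2)+1$. The relation says that $z\in[0,B]$ and that there are $z_j\in[0,B]$ for which

$$Z(T)=T^{s+1}+(s+1)\,x\,T^s+\tbinom{s+1}{2}z\,T^{s-1}+\sum_{j<s-1}z_jT^j$$

satisfies $(x+i)^a\mid Z(i)^\beta$ for $i=1,\dots,K$. Each $Z(i)$ is linear in the unknowns. For (1), take $Z=(T+x)^{s+1}$.

For (2), write $Z=\sum_jc_j(T+x)^j$. The $c_j$ are integers with $|c_j|\le x^{N+s+2}$ for large $x$. Suppose the least $j$ with $c_j\ne0$ is smaller than $s$. Then $Z(i)=(x+i)^jy_i$ with $y_i\equiv c_j\pmod{x+i}$. As $j\beta<a$, every $x+i$ divides $c_j^\beta$.

The numbers $x+i$ have pairwise GCDs below $K$, so their least common multiple is at least $x^K/K^{K^2}$. This exceeds $|c_j|^\beta$ for large $x$, a contradiction. Hence $(T+x)^s$ divides $Z$. The coefficient of $T^s$ then forces $Z=(T+x)^{s+1}$, so $z=x^2$. ∎

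**Lemma 6.** *A pattern with $b>a$ defines a relation $G(t,x)$ with the following property, for some $N$ and $\varepsilon>0$. For all large $t$, $G(t,x)$ implies $t\le x\le t^N$, and $G(t,x)$ holds for some $x\ge t^{1+\varepsilon}$.*

*Proof.* We include $x\ge t$ in both definitions below.

**Case $b<\infty$.** Require $x^a\mid y^b$ for some $y\in[1,t]$. Then $x\le t^b$. With $q=\lfloor t^{1/a}\rfloor$, we may take $y=q^a$ and $x=q^b$.

**Case $b=\infty$.** The pattern gives a relation $x^a\mid y^\beta z^{\beta'}$ with $\beta,\beta'\ge1$. Require $\delta_0,\dots,\delta_a\in[1,t]$ and $y_1,\dots,y_a$ such that

$$x^a\mid y_i^\beta\,(y_i+\delta_i)^{\beta'}\quad(1\le i\le a),\qquad x^a\mid(y_1+\dots+y_a-\delta_0)^\beta .$$

Let $p$ be a prime and $\theta=v_p(x)/(\beta+\beta')$. For each $i$ there is $\eta_i\in\{0,1\}$ with $v_p(y_i+\eta_i\delta_i)\ge\theta$. With the last constraint, this gives $v_p(\delta_0+\sum_i\eta_i\delta_i)\ge\theta$. Hence $x$ divides

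$$\prod_{\eta\in\{0,1\}^a}\Big(\delta_0+\sum_i\eta_i\delta_i\Big)^{\beta+\beta'},$$

which is positive and polynomially bounded in $t$.

Conversely, Bertrand's postulate gives primes $q_0<\dots<q_a\le t^{1/a}$, all within a constant factor of $t^{1/a}$. Put $\delta_0=q_0^a$ and $\delta_j=q_j^a-q_{j-1}^a$. Choose large $y_i$ such that, modulo $q_j^a$, we have $y_i\equiv-\delta_i$ for $i\le j$ and $y_i\equiv0$ for $i>j$. Then all constraints hold for $x=q_0\cdots q_a$, which has order of magnitude $t^{1+1/a}$. ∎

Compose $G$ with itself a fixed number of times. For large $x$, the resulting relation between $x$ and $B$ implies $B\le x^{N'}$ for a constant $N'$, and it admits some $B\ge(x+1)^{s+1}$. By Lemma 5, squaring is definable for all $x$ beyond some $x_0$. The identity $x^2=(x+x_0)^2-2x_0x-x_0^2$ extends it to $\mathbb N$. This proves Theorem 3(2). ∎

### 5.3 NEXP-hardness

It remains to prove hardness for a single non-constant $P$, and for $x^a\mid y^b$ with $a\ge b\ge1$. We cannot assume that ordinary divisibility is available. In this section, $T_i=2^{2^i}$ and $n$ is an input given in unary.

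Satisfiability of existential $\mathcal L_{\rm div}$-formulae is NEXP-hard under polynomial-time many-one reductions [3], and satisfiable formulae have solutions of exponential bit length [12]. Given such a formula, introduce variables for quotients, remainders and slacks. Express conjunctions by sums of squares and disjunctions by products, and name all subterms. All new values still have exponential bit length. Writing integers as differences of naturals and products through squares, we obtain an equi-satisfiable conjunction of linear inequalities and constraints

$$z=x^2\ \wedge\ 0\le x\le T_n,\tag{6}$$

with $n$ polynomial in the input size. It suffices to define (6) by an instance of size $\mathrm{poly}(n)$, for large $n$.

For a non-constant $P$, let $U(m)=P(m+1,\dots,m+1)$, so that $U(m)\mid y$ is definable. If $U(m)=c_1m+c_0$ is linear, replace it by

$$\operatorname{lcm}(U(m),U(m+1))=U(m)\,U(m+1)/\gcd(c_0,c_1).$$

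Thus we may assume that $U\in\mathbb N[m]$, $\deg U\ge2$ and $U(0)\ge1$.

In both settings we now have a definable relation $W(m,y)$ on $m\ge0$, $y\ge1$, and polynomials $F,\mu\in\mathbb N[m]$ with $F(0)\ge1$ and $\mu(m)\ge m^2$, such that

$$F(m)\mid y\ \Longrightarrow\ W(m,y)\ \Longrightarrow\ \mu(m)\mid y .$$

In the first setting, take $F=\mu=U$. In the second, let $W$ say that $(m+1)^a$ and $(m+2)^a$ divide $y^b$, and take $\mu=(m+1)(m+2)$ and $F=\mu^a$.

Scaling by doubly exponential constants is also a central step in [3], where it is obtained from ordinary divisibility by a different construction.

**Lemma 7.** *The relation $v\ge0\wedge w=T_nv$ has a definition of size $\mathrm{poly}(n)$, computable in polynomial time.*

*Proof.* As in [12], the satisfiable chain $h_0=2$, $W(h_i,h_{i+1})$ for $i<n$, forces $h_n\ge T_n$. Put $K=F(0)$. Let $\mathrm{Copy}(x,y;v,u)$ say that $u,v\ge0$ and

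$$\exists m:\quad m\ge h_n\ \wedge\ m>K(u+v)\ \wedge\ W(m,x-Kv)\ \wedge\ W(m,y-Ku).$$

Suppose this holds and $y=T_ix$ with $i\le n$. Then $\mu(m)$ divides $K(T_iv-u)$, whose absolute value is less than $m^2$. So $u=T_iv$.

Let $S_0(v,w)$ be $v\ge0\wedge w=2v$, and let $S_{i+1}(v,w)$ be

$$\exists x,y,u:\quad S_i(x,y)\ \wedge\ \mathrm{Copy}(x,y;v,u)\ \wedge\ \mathrm{Copy}(x,y;u,w).$$

By induction, $S_i(v,w)$ implies $w=T_iv$.

Conversely, let $v\ge0$, $u=T_iv$ and $w=T_iu$. Choose a large $m$ for the first copy, and a large multiple $m'$ of $F(m)$ for the second. Then $\gcd(F(m),F(m'))$ divides $K$. Hence there are arbitrarily large $x$ with $x\equiv Kv\pmod{F(m)}$ and $x\equiv Ku\pmod{F(m')}$. With $y=T_ix$, both copies hold.

Since $S_i$ occurs only once in $S_{i+1}$, the formula $S_n$ has $O(n)$ constraints. ∎

Put $T=T_n$. By Lemma 7, multiplication by any fixed power of $T$ is available.

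For $x^a\mid y^b$ and $0\le x\le T$, apply Lemma 5 to $T+x$ with $B=T^{s+2}$ and $N=s+2$. For large $n$, we have $(T+x+1)^{s+1}\le B\le(T+x)^N$. This defines $(T+x)^2$, and hence $x^2$.

For $U$ of degree $\delta$ with leading coefficient $c$, let $0\le x\le T+\delta$. For large $n$, we have $cT^{2\delta}\le U(T^2+x)<2cT^{2\delta}$. So $U(T^2+x)$ is the only $y\in[1,2cT^{2\delta})$ with $U(T^2+x)\mid y$. Taking $\delta-2$ finite differences defines $(T^2+x)^2$ for $0\le x\le T$, and hence $x^2$.

In both cases (6) has a definition of polynomial size. This completes the proofs of Theorems 1 and 3. ∎

## Appendix A: Proof of Lemma 1

Let $\mathcal G$ be the set of dividends and variables. For a basis $\mathbf y\subseteq\mathcal G$ of $V_d/V_0$, expand each divisor and each element of $\mathcal G$ as $P=\sum_\alpha c_\alpha\mathbf y^\alpha$ with $c_\alpha\in\mathbb Q\setminus\{0\}$. Let $D_\Phi$ be the product of the absolute values of the numerators and denominators of all $c_\alpha$, over all such bases. It is small. Put $\kappa=v_p(D_\Phi)$.

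**Step I: choosing coordinates.** By openness, there is a local solution $\mathbf a$ at which no element of $\mathcal G$ vanishes. Choose the basis $\mathbf y$ that minimizes $v_p(\det\mathbf y)-\sum_jv_p(y_j(\mathbf a))$, where $\det\mathbf y$ is the determinant of the linear parts.

Let $h=c_0+\sum_jc_jy_j\in\mathcal G$. Exchanging $y_j$ for $h$ multiplies the determinant by $c_j$. Minimality therefore gives $v_p(c_jy_j(\mathbf a))\ge v_p(h(\mathbf a))$ for all $j\ge1$, and consequently $v_p(c_0)\ge v_p(h(\mathbf a))$.

For $\mathbf u\in\mathbb Z^d$, define

$$\mu_P(\mathbf u)=\min_\alpha\big(v_p(c_\alpha)+\alpha\cdot\mathbf u\big),\qquad P^{\mathbf u}(\mathbf r)=p^{-\mu_P(\mathbf u)}\sum_\alpha c_\alpha\,p^{\alpha\cdot\mathbf u}\,\mathbf r^\alpha .$$

The polynomial $P^{\mathbf u}$ lies in $\mathbb Z_p[\mathbf r]$ and is non-zero modulo $p$. Call $(\mathbf u,\mathbf r)\in\mathbb Z^d\times\mathbb Z_p^d$ *good* if $\mu_{x_i}(\mathbf u)\ge0$ for all $i$, and every constraint has a divisor $P$ with

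$$\mu_P(\mathbf u)+v_p(P^{\mathbf u}(\mathbf r))\le b\,\mu_g(\mathbf u).\tag{7}$$

For a good pair, the equations $y_j=p^{u_j}r_j$ define a local solution.

The pair given by $u_j=v_p(y_j(\mathbf a))$ and $r_j=p^{-u_j}y_j(\mathbf a)$ is good, because the exchange argument shows that $\mu_h(\mathbf u)=v_p(h(\mathbf a))$ for all $h\in\mathcal G$. Fix a divisor $P$ satisfying (7) in each constraint, and call $v_p(P^{\mathbf u}(\mathbf r))$ its *excess*.

**Step II: bounding the excesses.** Let $t_0=1$ and $t_{i+1}=n^2(t_i+1)+1$. There are at most $n$ excesses, so for some $i\le n$ none lies in $[t_i,t_{i+1})$. Let $F$ be the product of the $P^{\mathbf u}$ whose excess is at least $t_{i+1}$. It is non-zero modulo $p$ and has degree at most $n^2$. Hence $F(\mathbf r+p^{t_i}\mathbf s)$, as a polynomial in $\mathbf s$, has a coefficient of valuation at most $n^2t_i$.

If all values on $\mathbb Z^d$ of a polynomial of degree at most $n^2$ have valuation at least $j$, then all its coefficients have valuation at least $j-n^2$. This follows from Newton's expansion in binomial coefficients and the bound $v_p(m!)\le m$.

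Therefore some $\mathbf r'\equiv\mathbf r\pmod{p^{t_i}}$ satisfies $v_p(F(\mathbf r'))<t_{i+1}$. Replacing $\mathbf r$ by $\mathbf r'$ leaves the excesses below $t_i$ unchanged and decreases the others. The pair stays good, and all excesses are now below $T=t_{n+1}\le2^{\mathrm{poly}(n)}$.

**Step III: bounding $\mathbf u$.** For each fixed divisor and each element of $\mathcal G$, choose an index $\alpha_P$ attaining $\mu_P(\mathbf u)$. For every index $\alpha$ of $P$, put

$$\delta_{P,\alpha}(\mathbf u')=v_p(c_\alpha)-v_p(c_{\alpha_P})+(\alpha-\alpha_P)\cdot\mathbf u'.$$

Require $\delta_{P,\alpha}(\mathbf u')=\delta_{P,\alpha}(\mathbf u)$ if the latter is below $T$, and $\delta_{P,\alpha}(\mathbf u')\ge T$ otherwise. Under these conditions, $\mu_P(\mathbf u')=v_p(c_{\alpha_P})+\alpha_P\cdot\mathbf u'$ and $P^{\mathbf u'}\equiv P^{\mathbf u}\pmod{p^T}$. The excesses are thus unchanged, and (7) and $\mu_{x_i}\ge0$ become linear conditions on $\mathbf u'$.

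Together, all these conditions form an integer linear program that $\mathbf u$ satisfies. Its coefficients lie in $[-n,n]$, and its constants have absolute value at most $T+(n+1)\kappa$. By the last part of Fact A, it has a solution $\mathbf u'$ with entries bounded by $2^{\mathrm{poly}(n)}(1+\kappa)$.

At the local solution defined by $(\mathbf u',\mathbf r)$, every fixed divisor has valuation less than some $N\le2^{\mathrm{poly}(n)}(1+\kappa)$. Every point congruent to it modulo $p^N$ is then a local solution as well. ∎
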